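\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\omg}{\omega_1}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\res}{{\upharpoonright}}

\title{An \lowercase{a}D, non D-space without club guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of D.~Soukup's theorem that some 0-dimensional, scattered $T_2$ space is aD without being linearly D. The example is a first countable refinement of the Cantor set. It is built in ZFC with no club guessing, no MAD families and no case distinction on cardinal arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

Arhangel'skii and Buzyakova \cite{arhadd} introduced \emph{aD-spaces} as a generalization of van Douwen's \emph{D-spaces}. Three questions were later raised about the gap between the two classes.
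\begin{itemize}
\item Must a Tychonoff aD-space be D? (Arhangel'skii \cite[Problem 4.6]{arhcov})
\item Must an aD-space be at least linearly D? (Guo and Junnila \cite[Problem 2.12]{linD})
\item Does aD imply D for scattered spaces? (See Gruenhage's survey \cite{gg}.)
\end{itemize}
Soukup \cite{guess} answered all three negatively in ZFC. Our purpose is to give a simpler proof of his theorem, which is the first sentence of the following statement.

\begin{thm}\label{main}
There is a scattered, 0-dimensional $T_2$ space $X$ which is aD and is not linearly D. Moreover, $X$ can be taken first countable, submetrizable and of cardinality $\cont=2^{\aleph_0}$.
\end{thm}

The proof in \cite{guess}, the only earlier ZFC proof known to us, uses one of three spaces according to the values of $2^{\aleph_0}$ and $2^{\aleph_1}$. It relies on MAD families and two club guessing theorems of Shelah, and none of the three spaces is first countable. Before that, Soukup \cite{diff} had obtained a locally compact, locally countable example from $\diamondsuit^*$. Tsaban's recent hereditarily Lindel\"of non D-space \cite{tsaban} also separates aD from D, but it is not scattered and its construction uses an additional axiom.

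We keep the overall plan of \cite{diff,guess}. The space is a union of closed discrete levels, and the neighborhoods of a point reach down along the intervals of a ladder. Property aD comes from injecting points into large levels until only a bounded set is left uncovered. Two changes shorten the proof.

First, each \emph{point} has its own ladder, whereas in \cite{guess} all points of a level share one. There are only $\cont$ ladders in $\omg$, so we can use all of them and nothing has to be guessed. The points are reals, and the topology of the Cantor set separates them. Second, a single maximal family replaces the transfinite recursion, and the proof of its termination, by which aD is verified in \cite{guess}.

The ladders are distributed by Bernstein's classical argument \cite{bern}. Refining the topology of the reals by such a diagonalization is a familiar method; see van Douwen \cite{vd}. Soukup used a diagonalization over perfect sets and countable sequences in \cite[Section 4]{diff}, obtaining in ZFC a non linearly D-space in which extent and Lindel\"of number agree on all closed sets.

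Section \ref{defsec} recalls the covering properties, and Section \ref{ladsec} assigns the ladders. In Section \ref{consec} we define $X$ and check that
\begin{enumerate}
\item[(0)] $X$ is $T_2$, 0-dimensional and scattered (Claim \ref{basic}).
\end{enumerate}
In Section \ref{Dsec} we show, directly from the definitions, that
\begin{enumerate}
\item[(1)] $X$ is not linearly D (Corollary \ref{nlind}),
\item[(2)] $X$ is aD (Theorem \ref{aD}).
\end{enumerate}
Beyond basic set theory, we use only the classical fact that every uncountable closed subset of the Cantor set has cardinality $\cont$.

\section{Definitions}\label{defsec}

A subset of a space $X$ is \emph{closed discrete} iff it has no accumulation point in $X$. Subsets and finite unions of closed discrete sets are closed discrete. An \emph{open neighborhood assignment} (ONA) on $X$ chooses an open set $N(x)\ni x$ for each $x\in X$.

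\begin{dfn}
A space $X$ is a \emph{D-space} if for every ONA $N$ on $X$ some closed discrete $D\subseteq X$ satisfies $\bigcup N[D]=X$. It is \emph{linearly D} if this holds for every ONA whose range is linearly ordered by inclusion.
\end{dfn}

\begin{dfn}
A space $X$ is \emph{aD} if, given a closed $F\subseteq X$ and an open cover $\mathcal U$ of $X$, one can find a closed discrete $A\subseteq F$ and a map $\phi:A\to\mathcal U$ such that $a\in\phi(a)$ for all $a\in A$ and $F\subseteq\bigcup\phi[A]$.
\end{dfn}

A space is \emph{submetrizable} if its topology contains a metrizable one. We write $2^\omega$ for the Cantor set with its usual topology, and $[s]=\{x\in2^\omega:s\subseteq x\}$ for $s\in2^{<\omega}$.

\section{Notes on ladders}\label{ladsec}

A \emph{ladder} is a strictly increasing function $\ell:\omega\to\omg$. The number of ladders is $\aleph_1^{\aleph_0}=\cont$.

\begin{clm}\label{bernstein}
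One can assign a ladder $\ell_x$ to each $x\in2^\omega$ so that
$$|\{x\in P:\ell_x=\ell\}|=\cont$$
for every uncountable closed $P\subseteq2^\omega$ and every ladder $\ell$.
\end{clm}

\begin{proof}
There are $\cont$ such pairs $(P,\ell)$. List them as $\langle(P^\xi,\ell^\xi):\xi<\cont\rangle$, each pair appearing $\cont$ times. As $|P^\xi|=\cont$, we can recursively pick $x_\xi\in P^\xi\setminus\{x_\eta:\eta<\xi\}$. Put $\ell_{x_\xi}=\ell^\xi$, and give any remaining points arbitrary ladders.
\end{proof}

\section{The construction}\label{consec}

Fix an assignment as in Claim \ref{bernstein}. The \emph{height} of $x\in2^\omega$ is $h(x)=\sup_n\ell_x(n)<\omg$. For $\alpha<\omg$ let
$$X_\alpha=\{x:h(x)=\alpha\},\qquad X_{\le\alpha}=\{x:h(x)\le\alpha\}.$$
The sets $X_\alpha$ are the \emph{levels}. A \emph{box} is a set of the form
$$[s;\beta,\gamma]=\{y\in[s]:\beta<h(y)\le\gamma\}\qquad(s\in2^{<\omega},\ \beta<\gamma<\omg).$$

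\begin{dfn}
For $x\in2^\omega$ and $m,n<\omega$ let
$$B_n(x)=[x\res n;\ \ell_x(n),\ell_x(n+1)],\qquad U_m(x)=\{x\}\cup\bigcup_{n\ge m}B_n(x).$$
The space $X$ has underlying set $2^\omega$, and $G\subseteq X$ is open iff for each $x\in G$ there is $m$ with $U_m(x)\subseteq G$.
\end{dfn}

This is a topology, because $U_m(x)$ decreases with $m$. From now on, topological terms refer to $X$ unless the Cantor set is mentioned. Note that
\begin{equation}\tag{$*$}
U_m(x)\subseteq[x\res m],\quad\text{and}\quad \ell_x(m)<h(y)<h(x)\ \text{ for all } y\in U_m(x)\setminus\{x\}.
\end{equation}

\begin{clm}\label{basic}
The space $X$ is $T_2$, 0-dimensional, scattered, first countable and submetrizable. Furthermore,
\begin{enumerate}[(a)]
\item the sets $[s]$, the sets $X_{\le\alpha}$ and all boxes are clopen,
\item the sets $U_m(x)$, $m<\omega$, form a clopen base at $x$,
\item every level is closed discrete.
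\end{enumerate}
\end{clm}

\begin{proof}
(a) Since $\ell_x(m)$ increases to $h(x)$, $(*)$ shows that $[s]$, $X_{\le\alpha}$ and their complements are open. A box is a finite Boolean combination of such sets.

(b) Each point of $U_m(x)$ other than $x$ lies in a box contained in $U_m(x)$, so $U_m(x)$ is open by (a). Given $y\notin U_m(x)$, take $k$ with $y\res k\ne x\res k$. Then $[y\res k]\setminus\bigcup_{m\le n<k}B_n(x)$ is a neighborhood of $y$ disjoint from $U_m(x)$. So $U_m(x)$ is closed.

(c) Let $x\in X$ and $\alpha<\omg$. If $\alpha<h(x)$, take $m$ with $\ell_x(m)\ge\alpha$, and otherwise take $m=0$. Then $U_m(x)\cap X_\alpha\subseteq\{x\}$ by $(*)$.

By (a), the topology of $X$ refines that of the Cantor set, so $X$ is submetrizable and $T_2$. By (b), it is 0-dimensional and first countable. By $(*)$, a point of least height in a nonempty set is isolated in that set, so $X$ is scattered.
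\end{proof}

\section{Properties D and \lowercase{a}D}\label{Dsec}

\begin{dfn}
A set $E\subseteq X$ is \emph{bounded} if $E\subseteq X_{\le\alpha}$ for some $\alpha<\omg$. A set $T\subseteq X$ is \emph{thick} if it is a nonempty subset of one level and $|T\cap[s]|\in\{0,\cont\}$ for all $s\in2^{<\omega}$.
\end{dfn}

Countable unions of bounded sets are bounded; in particular, so are countable sets. The space $X$ is unbounded, since every ladder is assigned to some point. The next claim takes the place of club guessing.

\begin{clm}\label{key}
If $E\subseteq X$ is unbounded and $\alpha<\omg$, then there is a thick set $T\subseteq X\setminus X_{\le\alpha}$ consisting of accumulation points of $E$.
\end{clm}

\begin{proof}
Let
$$S=\{s\in2^{<\omega}:E\cap[s]\text{ is unbounded}\},\qquad P=2^\omega\setminus\bigcup_{s\notin S}[s].$$
Then $\emptyset\in S$, and $P$ is closed in the Cantor set. The set $E\setminus P$ is a countable union of bounded sets, so it is bounded. Hence for each $s\in S$ the set $P\cap[s]$ is unbounded, and thus uncountable.

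Define a ladder $\ell$ as follows. Let $\ell(0)=\alpha$, and choose $\ell(n+1)>\ell(n)$ so large that $E$ meets $[s;\ell(n),\ell(n+1)]$ for each of the finitely many $s\in S$ of length $n$. Put
$$T=\{x\in P:\ell_x=\ell\}.$$
All points of $T$ have height $\sup_n\ell(n)>\alpha$. For $s\in S$, Claim \ref{bernstein} applied to $P\cap[s]$ gives $|T\cap[s]|=\cont$. For $s\notin S$ we have $T\cap[s]=\emptyset$. So $T$ is thick. If $x\in T$, then for every $n$ we have $x\res n\in S$, and hence $E$ meets $B_n(x)$. As $x\notin B_n(x)$, it follows that $x$ is an accumulation point of $E$.
\end{proof}

\begin{cor}\label{nlind}
Every closed discrete subset of $X$ is bounded, and $X$ is not linearly D.
\end{cor}

\begin{proof}
The first assertion is immediate from Claim \ref{key}. The range of the ONA $N(x)=X_{\le h(x)}$ is linearly ordered by inclusion. If $D$ is closed discrete, then $\bigcup N[D]$ is bounded, so it is not $X$.
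\end{proof}

We turn to property aD. Bounded closed sets are handled by the standard argument that a countable union of closed discrete sets is a D-space (cf.\ \cite{borges}).

\begin{clm}\label{bounded}
If $R\subseteq X$ is closed and bounded and $N$ is an ONA on $X$, then $R\subseteq\bigcup N[K]$ for some closed discrete $K\subseteq R$.
\end{clm}

\begin{proof}
Cover $R$ by levels $X_{\alpha_n}$, $n<\omega$. Recursively let
$$K_n=(R\cap X_{\alpha_n})\setminus\bigcup_{i<n}G_i,\qquad G_n=\bigcup N[K_n],$$
and put $K=\bigcup_nK_n$. The open sets $G_n$ cover $R$, and $G_n\cap K$ lies in the closed discrete set $K_0\cup\dots\cup K_n$. So $K$ has no accumulation point in $R$. It has none outside $R$, as $R$ is closed.
\end{proof}

The next proof adapts a folklore fact: in a $T_1$ space, a set that meets each member of an open cover in at most one point is closed discrete. We use thick sets in place of points.

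\begin{thm}\label{aD}
The space $X$ is aD.
\end{thm}

\begin{proof}
Let $F\subseteq X$ be closed and let $\mathcal U$ be an open cover of $X$. For each $x\in X$ choose $N(x)\in\mathcal U$ and $m(x)<\omega$ with $U_{m(x)}(x)\subseteq N(x)$. Let $V(x)=U_{m(x)}(x)\setminus\{x\}$; this is a union of boxes. By Zorn's lemma there is a maximal family $\mathcal T$, possibly empty, of thick subsets of $F$ such that
\begin{equation}\tag{$**$}
\text{for each $x\in F$, the set $V(x)$ meets at most one member of $\mathcal T$.}
\end{equation}
Put
$$D=\bigcup\mathcal T,\qquad Y=\{x\in F:V(x)\cap D\ne\emptyset\},\qquad R=F\setminus\bigcup N[Y].$$

\emph{The set $D$ is closed discrete.} For $x\in F$, the set $V(x)\cap D$ lies in a single level by $(**)$. So $x$ is not an accumulation point of $D$, by Claim \ref{basic}(c). Neither is any point outside the closed set $F$.

\emph{The closed set $R$ is bounded.} By Corollary \ref{nlind}, $D\subseteq X_{\le\alpha}$ for some $\alpha<\omg$. If $R$ were unbounded, Claim \ref{key} would give a thick $T\subseteq R\setminus X_{\le\alpha}$, and then $T\notin\mathcal T$. For $x\in Y$, the set $V(x)\subseteq N(x)$ misses $T$. For $x\in F\setminus Y$, it misses every member of $\mathcal T$. So $\mathcal T\cup\{T\}$ would satisfy $(**)$, contradicting maximality.

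\emph{There is an injection $f:Y\to D$ with $f(x)\in N(x)$ for all $x\in Y$.} If $x\in Y$, then some box $[s;\beta,\gamma]\subseteq V(x)$ meets some $T\in\mathcal T$. Since $T$ lies in one level, the box contains all of $T\cap[s]$, which has size $\cont$. Thus $|N(x)\cap D|=\cont$. Enumerate $Y$ in order type $|Y|\le\cont$ and choose distinct values $f(x)\in N(x)\cap D$ one at a time.

Finally, Claim \ref{bounded} gives a closed discrete $K\subseteq R$ with $R\subseteq\bigcup N[K]$. The set $A=f[Y]\cup K\subseteq F$ is closed discrete, and $f[Y]\cap K=\emptyset$ because $f[Y]\subseteq\bigcup N[Y]$. So we may define $\phi:A\to\mathcal U$ by
$$\phi(f(x))=N(x)\ \text{ for }x\in Y,\qquad \phi(x)=N(x)\ \text{ for }x\in K.$$
Then $a\in\phi(a)$ for all $a\in A$, and $\bigcup\phi[A]=\bigcup N[Y]\cup\bigcup N[K]\supseteq F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $X$ has cardinality $\cont$. It is aD by Theorem \ref{aD} and is not linearly D by Corollary \ref{nlind}. Claim \ref{basic} gives the remaining properties.
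\end{proof}

\end{document}
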